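\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\Pred}{\mathsf{P}}
\newcommand{\FO}{\ensuremath{\textup{FO}}}
\newcommand{\FOCP}{\ensuremath{\textup{FOC}(\Ps)}}
\newcommand{\FOunCP}{\ensuremath{\textup{FOC}_1(\Ps)}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Sum}{\textsc{Sum}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

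\begin{document}

\title{Evaluating Cardinality Conditions on Nowhere Dense Classes\\
without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The logic $\FOunCP$ enriches first-order logic with counting terms, and
with numerical conditions on terms that have at most one free variable.
Grohe and Schweikardt proved that its queries can be evaluated in almost
linear time on every effectively nowhere dense class of databases. Their
proof, like its recent generalisation by van Bergerem and Schweikardt,
needs a rank-preserving Gaifman normal form, a removal lemma, and an
inclusion--exclusion argument.

We give a short proof of the full theorem that needs none of these, nor
the first-order model-checking theorem for nowhere dense classes. One
procedure, which sums a function over a few weighted representatives,
evaluates both quantifiers and counting terms. Apart from textbook facts,
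the only result we quote is the construction of sparse neighbourhood
covers.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many database queries ask how many tuples have a certain property, and
then filter or report these numbers. First-order logic $\FO$ cannot
express such queries. Kuske and Schweikardt \cite{KS17} therefore extended
it to a logic $\FOCP$ with counting terms and numerical predicates, whose
queries they evaluated in linear time on databases of bounded degree.

For $\FO$ itself, much weaker sparsity assumptions suffice. Grohe,
Kreutzer, and Siebertz \cite{GKS17} showed that $\FO$-sentences can be
decided in almost linear time on the nowhere dense classes of
Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO11}. Grohe and Schweikardt
\cite{GS18} found that $\FOCP$ is hard already on trees, but that the
result of \cite{GKS17} does extend to a fragment $\FOunCP$. In particular,
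the answers to an $\FO$-query can be counted in almost linear time. Their
theorem is the subject of this paper.

The algorithm of \cite{GS18} recurses along the splitter game. At each
level it passes to the clusters of a neighbourhood cover, removes a
vertex, and rewrites the query accordingly. The length of the game depends
on its radius, which depends on the rank of the query, so the rewriting
must not increase the rank. This calls for a rank-preserving version of
Gaifman's theorem, in a logic with distance atoms and a specially designed
rank. The original proof of that normal form had a flaw, which was
repaired in \cite{GS26}; see \cite{DT26,BGLS26} for related locality
theorems. In addition, \cite{GS18} uses removal lemmas for formulas and
terms, inclusion--exclusion to pass to connected tuples, and the algorithm
of \cite{GKS17} as a subroutine. Van Bergerem and Schweikardt \cite{BS26}
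recently strengthened the theorem to a richer logic and to constant-time
query answering. They too combine the splitter game with the normal form,
a removal lemma, and inclusion--exclusion.

We prove the theorem of \cite{GS18} by recursing along the query instead.
We show by induction that, after almost linear preprocessing of a
structure of size $N$, every first-order formula or counting term can be
evaluated at any given tuple in time $N^\epsilon$. The induction step has
to compute a sum $\sum_b F(\bar a,b)$ for a function $F$ that can already
be evaluated this fast. We colour the elements so that those of equal
colour contribute equally, provided they are far from each other and from
$\bar a$. For a quantifier, the colour is an ordinary type of smaller
rank. For a counting term we work modulo small primes, and the colour
records the residues of terms that count fewer variables. In both cases
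the induction hypothesis lets us compute the colours. A tree of
neighbourhood covers then reduces the sum to a few weighted
representatives. All formulas are evaluated in the input structure, with
the removed vertices as parameters. Each induction step builds its own
tree for its own radius, so there is no rank that has to be preserved.

Several ingredients have precedents. Dreier, M\"ahlmann, and Siebertz
\cite{DMS23}, building on the local types of \cite{GPPT22}, avoid the
rank-preserving normal form by showing that distant elements of equal
local type are interchangeable and restricting quantifiers to
representatives; see also \cite{GGK20}. Our Lemma~\ref{lem:swap} is a
version of their argument. Their algorithm covers more classes, but it
does not count and is not almost linear. The tree of Lemma~\ref{lem:tree}
is essentially the recursion tree of \cite{GKS17}, called a game tree in
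\cite{BS26}, and it uses the path-removal strategy of \cite{GKS17}.
Replacing numerical conditions by unary relations is taken from
\cite{GS18}. What we add is the induction on quickly evaluable functions,
the summation procedure, and the modular swapping argument for counting
terms. All lemmas are proved in full. As in the earlier proofs, we quote
the sparse neighbourhood covers of \cite{GKS17}, a purely graph-theoretic
result.

After fixing notation in Section~\ref{sec:notation}, we state the theorem
in Section~\ref{sec:logic} and reduce it to a lemma on first-order
counting terms. Section~\ref{sec:swap} contains the logical part of the
proof and Section~\ref{sec:nd} the algorithmic part. We close with two
questions in Section~\ref{sec:open}.

\section{Basic notation}\label{sec:notation}

We let $\NN=\{0,1,\ldots\}$, $[m]=\{1,\ldots,m\}$, and
$[0,m]=\{0,\ldots,m\}$. Juxtaposition of tuples denotes concatenation.
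Signatures are finite and relational, and arity $0$ is allowed. A
$\sigma$-structure $\A$ has a finite non-empty universe $A$ and size
$\|\A\|:=|A|+\sum_{R\in\sigma}|R^\A|$, which we abbreviate by $N$. Its
\emph{Gaifman graph} $G_\A$ has vertex set $A$, and two distinct elements
are adjacent if they occur together in a tuple of some relation.

For tuples of the same length in a structure $\A$, we write
$\bar a\equiv_q\bar b$ if they satisfy in $\A$ the same $\FO$-formulas of
quantifier rank at most $q$. We use two textbook facts
\cite[Chapter~3]{Lib04}.
\begin{itemize}
\item $\bar a\equiv_{q+1}\bar b$ holds iff for every $d\in A$ there is an
  $e\in A$ with $\bar ad\equiv_q\bar be$, and vice versa.
\item From $\sigma,k,q$ one can compute a finite list of formulas of
  quantifier rank at most $q$ in $k$ free variables, the
  \emph{$q$-types of arity $k$}, such that every $k$-tuple satisfies
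  exactly one of them, and $\bar a,\bar b$ satisfy the same one iff
  $\bar a\equiv_q\bar b$.
\end{itemize}

Algorithms run on a random-access machine with unit-cost arithmetic, and
tables are stored as balanced search trees. The notation $\tO(\cdot)$
hides a factor $c\cdot\log^c(N{+}1)$, where $c$ does not depend on $\A$
and is computable from the other data, such as the query and the rational
number $\epsilon>0$. Such a factor is at most $c'N^{\epsilon}$ for a
computable $c'$, so it disappears from the final bound when we start with
$\epsilon/2$ in place of $\epsilon$.

\section{The logic $\FOunCP$ and the main theorem}\label{sec:logic}

Fix a countable collection $\Ps$ of \emph{numerical predicates}, each of
which is a relation on $\ZZ$. A \emph{$\Ps$-oracle} tests membership in
these relations at unit cost.

\begin{definition}[\cite{KS17,GS18}]
The \emph{formulas} and \emph{counting terms} of $\FOunCP$ are generated
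by the formation rules of $\FO$ together with the following ones.
\begin{enumerate}[(1)]
\item For a formula $\phi$ and a tuple $\bar z$ of distinct variables,
  $\#\bar z.\phi$ is a term. It binds $\bar z$, and its value is the
  number of assignments to $\bar z$ that satisfy $\phi$.
\item Integers are terms, and so are sums and products of terms.
\item For an $m$-ary $\Pred\in\Ps$ and terms $t_1,\ldots,t_m$ that have at
  most one free variable altogether, $\Pred(t_1,\ldots,t_m)$ is a formula.
  It says that the tuple of values lies in $\Pred$.
\end{enumerate}
The value of a term $t(\bar x)$ at $\bar a$ in $\A$ is denoted by
$t^\A[\bar a]$. A \emph{query} $Q$ consists of a formula $\phi(\bar x)$
and a list of terms $t_1(\bar x),\ldots,t_n(\bar x)$, and $\|Q\|$ is its
length.
\end{definition}

We can now state the theorem. Nowhere dense classes are defined in
Section~\ref{sec:nd}.

\begin{theorem}[Main Theorem, {\cite[Theorem~5.5]{GS18}}]\label{thm:main}
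For every effectively nowhere dense class $\cC$ of structures there are a
computable function $f$ and an algorithm with $\Ps$-oracle that does the
following. Given $\epsilon>0$, an $\FOunCP$-query
$Q=(\phi,t_1,\ldots,t_n)$ of some signature $\sigma$, a $\sigma$-structure
$\A\in\cC$, and a tuple $\bar a$ of values for the free variables, it
decides whether $\A\models\phi[\bar a]$ and computes
$t_1^\A[\bar a],\ldots,t_n^\A[\bar a]$ in time
$f(\|Q\|,\epsilon)\cdot\|\A\|^{1+\epsilon}$.
\end{theorem}

Applied to the term $\#\bar x.\phi$, the algorithm counts the tuples that
satisfy an $\FOunCP$-formula $\phi(\bar x)$, which is
\cite[Corollary~5.6]{GS18}.

Let $\cG$ be the class of all subgraphs of Gaifman graphs of structures in
$\cC$. Given the input, we first discard the relations not mentioned in
$Q$, and then add the edge relation of the resulting Gaifman graph as a
new relation $E$. This takes time $\tO(N)$. Accordingly, \emph{from now on
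every structure $\A$ satisfies $G_\A\in\cG$ and interprets $E$ as the edge
relation of $G_\A$}.

A \emph{basic term of dimension $m$} is a term
$t(\bar x)=\#\bar z.\phi(\bar x,\bar z)$ with $\phi\in\FO$ and
$|\bar z|=m$. It may have any number of free variables. Basic terms of
dimension $0$ are just $\FO$-formulas, read as functions with values $0$
and $1$. We call $t$ \emph{fast} if for every $\epsilon>0$ there is an
algorithm that preprocesses a given structure $\A$ in time
$\tO(N^{1+\epsilon})$ and afterwards returns $t^\A[\bar a]$, for any given
$\bar a$, in time $\tO(N^\epsilon)$.

\begin{lemma}\label{lem:main}
Every basic term $t$ is fast, by an algorithm that can be computed from
$t$ and $\epsilon$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:main}]
Suppose that $Q$ contains a numerical predicate, and take an innermost
subformula $\Pred(u_1,\ldots,u_m)$. The $u_i$ are polynomials in basic
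terms, with at most one free variable $x$ altogether. Using
Lemma~\ref{lem:main} and the oracle, we evaluate the subformula at all
$a\in A$ in total time $\tO(N^{1+\epsilon})$. We store the result in a new
unary relation $R$ and replace the subformula by $R(x)$; if there is no
free variable, we use a $0$-ary relation. This leaves the Gaifman graph
unchanged and adds at most $|A|$ tuples.

After at most $\|Q\|$ such steps, $\phi$ is first-order and the $t_i$ are
polynomials in basic terms. We evaluate them at $\bar a$ by
Lemma~\ref{lem:main}. Up to the names of symbols and the values of integer
constants, there are finitely many queries of each length. Hence the
hidden constants are bounded by a computable function of $\|Q\|$ and
$\epsilon$.
\end{proof}

It remains to prove Lemma~\ref{lem:main}.

\section{Swapping distant elements}\label{sec:swap}

Sparsity plays no role in this section. For a set $S\subseteq A$, let
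$\dist_S$ be the distance in the graph obtained from $G_\A$ by deleting
all edges incident with $S$. We write $\dist_{\bar s}$ if $S$ is the set
of entries of a tuple $\bar s$. The distance between two tuples is the
least distance between an entry of one and an entry of the other, and is
$\infty$ if one of them is empty.

Using $E$, we can express $\dist_{\bar w}(x,y)\le1$ by a quantifier-free
formula in $\bar w,x,y$. Thus $\dist_{\bar w}(x,y)\le d$ is first-order
for every $d$. Quantifying midpoints shows that quantifier rank $j$
suffices for $d=2^j$.

\subsection{Formulas}

\begin{lemma}[Swap Lemma for Formulas]\label{lem:swap}
Let $\bar s,\bar a,\bar b,\bar c$ be tuples in $\A$ with
\[
  \bar s\bar b\equiv_q\bar s\bar c,\qquad
  \dist_{\bar s}(\bar b,\bar c)>2^{q+1},\qquad
  \dist_{\bar s}(\bar a,\bar b\bar c)>2^{q}.
\]
Then $\bar a\bar b\bar c\equiv_q\bar a\bar c\bar b$. In particular,
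$\bar a\bar b\equiv_q\bar a\bar c$.
\end{lemma}

\begin{proof}
We use induction on $q$, noting that the hypotheses are symmetric in
$\bar b$ and $\bar c$.

Let $q=0$. No entry of $\bar b\bar c$ occurs in $\bar s$, because
$b_i=s_j$ is equivalent to $c_i=s_j$, while $b_i\ne c_i$. Consider an
atomic formula that is true of $\bar a\bar b\bar c$. If it involves only
entries of $\bar a$, the swap does not affect it. If it involves an entry
of $\bar b$, then all entries it involves are equal or adjacent to that
one. By the distance conditions, they are entries of $\bar b$, or entries
of $\bar a$ that occur in $\bar s$. Since
$\bar s\bar b\equiv_0\bar s\bar c$, the formula stays true after the swap.
The case of an entry of $\bar c$, and the converse direction, are
symmetric.

Let $q>0$. By symmetry, it suffices to find for every $d\in A$ an $e\in A$
with $\bar a\bar b\bar cd\equiv_{q-1}\bar a\bar c\bar be$. If
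$\dist_{\bar s}(d,\bar b\bar c)>2^{q-1}$, we take $e:=d$ and apply the
induction hypothesis to $\bar ad,\bar b,\bar c$. Otherwise, say
$\dist_{\bar s}(d,\bar b)\le2^{q-1}$; the case of $\bar c$ is analogous.
Choose $e$ with $\bar s\bar bd\equiv_{q-1}\bar s\bar ce$. Then
$\dist_{\bar s}(e,\bar c)\le2^{q-1}$, as this is expressible with
quantifier rank $q{-}1$. The triangle inequality gives
\[
  \dist_{\bar s}(\bar bd,\bar ce)>2^q
  \qquad\text{and}\qquad
  \dist_{\bar s}(\bar a,\bar bd\,\bar ce)>2^{q-1}.
\]
By the induction hypothesis,
$\bar a\,\bar bd\,\bar ce\equiv_{q-1}\bar a\,\bar ce\,\bar bd$, so $e$ is
as required.
\end{proof}

The algorithm will use such statements in the following form.

\begin{definition}\label{def:control}
Let $F\colon A^{k+1}\to\NN$, and let $\gamma$ be a function on
$A^{\ell+1}$, whose values we call \emph{colours}. We say that $\gamma$
\emph{$(r,M)$-controls} $F$ if
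\[
  F(\bar a,b_0)=\cdots=F(\bar a,b_M)
\]
holds whenever $\bar a\in A^k$, $b_0,\ldots,b_M\in A$, and
$\bar s\in A^\ell$ are such that
$\gamma(\bar s,b_0)=\cdots=\gamma(\bar s,b_M)$ and any two of
$\bar a,b_0,\ldots,b_M$ have distance $\dist_{\bar s}$ greater than $r$.
\end{definition}

For single elements, Lemma~\ref{lem:swap} yields the following.

\begin{corollary}\label{cor:formulas}
Let $\phi(\bar x,y)\in\FO$ have quantifier rank at most $q$. For every
$\ell$, the function that maps $(\bar s,b)\in A^{\ell+1}$ to its $q$-type
$(2^{q+1},1)$-controls the truth value of $\phi$.
\end{corollary}

\subsection{Counting terms}

Types do not control counting terms: for instance, elements of the same
type may have different degrees. Recording exact counts would require too
many colours, so we record residues.

\begin{lemma}[Swap Lemma for Terms]\label{lem:terms}
Let $t(\bar x,y)=\#\bar z.\phi(\bar x,y,\bar z)$ be a basic term of
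dimension $m$, let $q$ be the quantifier rank of $\phi$, and let
$r:=(2m{+}2)2^q$. For every $\ell$ one can compute basic terms
$g_1(\bar w,y),\ldots,g_D(\bar w,y)$ of dimension at most $m$, with
$|\bar w|=\ell$, such that in every structure $\A$ and for every $p\ge2$
the colouring
\[
  \gamma_p(\bar s,b)\ :=\
  \Big(\,g_i^\A[\bar s,b]\bmod p,\ \
         \min\big\{1,g_i^\A[\bar s,b]\big\}\,\Big)_{i\in[D]}
\]
$(r,m{+}2)$-controls the function
$(\bar a,b)\mapsto t^\A[\bar a,b]\bmod p$.
\end{lemma}

\begin{proof}
Let $\rho:=2^q$. A \emph{profile} $\pi$ consists of a set
$I\subseteq[m]$, a number $\delta_i\in[0,m\rho]$ for each $i\in I$, and a
$q$-type of arity $\ell+1+|I|$. Given $\bar s$ and $b$, let $U_\pi(b)$ be
the set of tuples $\bar u=(u_i)_{i\in I}$ such that $\bar sb\bar u$ has
this type and $\dist_{\bar s}(b,u_i)=\delta_i$ for all $i\in I$. These
conditions are first-order, so $|U_\pi(b)|$ is the value at $(\bar s,b)$
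of a basic term of dimension $|I|$. Let $g_1,\ldots,g_D$ be these terms,
one for each profile.

Now fix $\bar s$, and measure all distances by $\dist_{\bar s}$. Let
$b,c,e_0,\ldots,e_m$ be elements of the same colour that have distance
greater than $r$ from each other and from $\bar a$. We have to show
$t^\A[\bar a,b]\equiv t^\A[\bar a,c]\pmod p$.

\medskip\noindent\emph{Step 1: Two partitions of $A^m$.}
Let $\bar d\in A^m$. One of the $m{+}1$ intervals
$(j\rho,(j{+}1)\rho]$ with $j\in[0,m]$ contains none of the $m$ distances
$\dist_{\bar s}(d_i,bc)$. Take the least such $j$. Split $\bar d$ into
three subtuples, whose entries keep their indices: $\bar u$ holds the
entries within distance $j\rho$ of $b$, $\bar v$ those within distance
$j\rho$ of $c$, and $\bar o$ the others. Then
$\dist_{\bar s}(\bar o,bc)>(j{+}1)\rho$. Let $\pi,\pi'$ be the profiles
with $\bar u\in U_\pi(b)$ and $\bar v\in U_{\pi'}(c)$. We call
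$(\bar o,\pi,\pi')$ the \emph{$(b,c)$-label} of $\bar d$. Exchanging the
roles of $b$ and $c$ defines its \emph{$(c,b)$-label}.

For a $(b,c)$-label $(\bar o,\pi,\pi')$ of some tuple $\bar d$, consider
the following subsets of $A^m$:
\[
  Z:=\{\bar o\}\times U_\pi(b)\times U_{\pi'}(c),
  \qquad
  Z':=\{\bar o\}\times U_\pi(c)\times U_{\pi'}(b).
\]
Since $\dist_{\bar s}(b,c)>2m\rho$, every tuple in $Z\cup Z'$ has the same
$m$ distances to $bc$ as $\bar d$, and hence the same $j$. So $Z$ is the
set of all tuples with $(b,c)$-label $(\bar o,\pi,\pi')$, and $Z'$ is the
set of all tuples with this $(c,b)$-label. As $b$ and $c$ have the same
colour, $Z'$ is non-empty and
\begin{equation}\label{eq:sizes}
  |Z|\equiv|Z'|\pmod p.
\end{equation}
By symmetry, the same triples occur as $(b,c)$-labels and as
$(c,b)$-labels. Thus, as the label varies, the sets $Z$ partition $A^m$,
and so do the sets $Z'$.

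\medskip\noindent\emph{Step 2: Corresponding parts agree on $\phi$.}
We claim that
\begin{equation}\label{eq:agree}
  \bar ab\bar d\ \equiv_q\ \bar ac\bar d'
  \qquad\text{for all }\bar d=(\bar o,\bar u,\bar v)\in Z
  \text{ and }\bar d'=(\bar o,\bar u',\bar v')\in Z'.
\end{equation}
Each of the at most $m$ entries of $\bar o$ is within distance
$r/2=(m{+}1)\rho$ of at most one of $e_0,\ldots,e_m$. So one of these
elements, say $e$, has distance greater than $(m{+}1)\rho$ from $\bar o$.
It has the same colour as $b$, so we can pick $\bar u''\in U_\pi(e)$.

The balls of radius $j\rho$ around $b$, $c$, and $e$ have distance greater
than $r-2m\rho=2\rho$ from each other, and greater than $\rho$ from
$\bar a\bar o$. The first ball contains $b\bar u$ and $b\bar v'$, the
second $c\bar v$ and $c\bar u'$, and the third $e\bar u''$. The profiles
ensure that
$\bar sb\bar u\equiv_q\bar se\bar u''\equiv_q\bar sc\bar u'$ and
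$\bar sc\bar v\equiv_q\bar sb\bar v'$. We may therefore apply
Lemma~\ref{lem:swap} three times, each time moving one tuple to the ball
that is currently unoccupied:
\[
  (\bar a\bar o,\ b\bar u,\ c\bar v)
  \ \equiv_q\ (\bar a\bar o,\ e\bar u'',\ c\bar v)
  \ \equiv_q\ (\bar a\bar o,\ e\bar u'',\ b\bar v')
  \ \equiv_q\ (\bar a\bar o,\ c\bar u',\ b\bar v').
\]
This proves \eqref{eq:agree}.

\medskip
By \eqref{eq:agree}, the contribution of $Z$ to $t^\A[\bar a,b]$ and the
contribution of $Z'$ to $t^\A[\bar a,c]$ are either both $0$, or equal to
$|Z|$ and $|Z'|$, respectively. By \eqref{eq:sizes} they are congruent
modulo $p$. Summing over all labels finishes the proof.
\end{proof}

Observe that the radii in Corollary~\ref{cor:formulas} and
Lemma~\ref{lem:terms} do not depend on the number $\ell$ of parameters. We
are thus free to choose $\ell$ as a function of the radius.

\section{Nowhere dense structures}\label{sec:nd}

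As in \cite{GS18}, we define nowhere dense classes by the \emph{splitter
game} of \cite{GKS17}. In one round of the game with radius $r$, Connector
picks a vertex of the current graph, and the graph is restricted to the
ball of radius $r$ around it. Splitter then deletes one vertex, and she
wins if none remains. A class of graphs is \emph{effectively nowhere
dense} if there is a computable function $\lambda$ such that, for every
$r$ and every graph in the class, Splitter can win the game with radius
$r$ within $\lambda(r)$ rounds. A class of structures is effectively
nowhere dense if the class of its Gaifman graphs is.

A winning strategy for Splitter carries over to subgraphs: whenever it
prescribes a vertex that is absent, she deletes an arbitrary one. So our
class $\cG$ is effectively nowhere dense, and we fix a function $\lambda$
for it.

\subsection{A tree of neighbourhood covers}

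\begin{theorem}[{\cite[Section~6]{GKS17}}]\label{thm:covers}
Given $r\ge1$, $\delta>0$, and an $n$-vertex graph $G\in\cG$, one can
compute in time $O(n^{1+\delta})$ a family of vertex sets, called
\emph{clusters}, and assign a cluster $\cX(b)$ to every vertex $b$, such
that
\begin{itemize}
\item $\cX(b)$ contains the ball of radius $r$ around $b$,
\item every cluster induces a connected subgraph of radius at most $2r$,
  and
\item every vertex lies in $O(n^\delta)$ clusters.
\end{itemize}
The hidden constants are computable from $r$ and $\delta$.
\end{theorem}

In \cite{GKS17} this is stated for $n$ above a computable threshold. Below
the threshold, the balls of radius $r$ themselves serve as clusters.

We apply the theorem repeatedly, removing a few vertices in between. Let
\[
  h(r):=2^{\lambda(8r)}
  \qquad\text{and}\qquad
  \ell(r):=(4r{+}1)\cdot h(r)^2.
\]
In the next lemma, $B_\mu$ is the set of elements for which the node $\mu$
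is responsible, $X_\mu$ is a cluster around them, and $S_\mu$ is the set
of vertices removed so far.

\begin{lemma}\label{lem:tree}
Given $r\ge1$, $\delta>0$, and $\A$, one can compute in time
$\tO(N^{1+\delta})$ a rooted tree whose nodes $\mu$ carry non-empty sets
$B_\mu\subseteq X_\mu\subseteq A$ and $S_\mu\subseteq A$ with the
following properties.
\begin{enumerate}[(1)]
\item\label{it:partition} At the root, $B_\mu=A$. For every node $\mu$,
  the set $B_\mu\setminus S_\mu$ is the disjoint union of the sets $B_\nu$
  of its children $\nu$.
\item\label{it:ball} If $\nu$ is a child of $\mu$, $b\in B_\nu$, and
  $a\notin X_\nu$, then $\dist_{S_\mu}(a,b)>r$.
\item\label{it:height} Every node $\mu$ has depth less than $h(r)$, and
  $|S_\mu|\le\ell(r)$.
\item\label{it:sparse} Every element of $A$ lies in $X_\mu$ for only
  $\tO(N^\delta)$ nodes $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
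Let $G:=G_\A$ and $h:=h(r)$. The root has depth $0$. There we let
$B_\mu:=X_\mu:=A$ and take for $S_\mu$ an arbitrary singleton.

A node $\mu$ with $B_\mu\subseteq S_\mu$ is a leaf. For any other node, we
apply Theorem~\ref{thm:covers} to the induced subgraph
$G[X_\mu\setminus S_\mu]$, with $\delta/h$ in place of $\delta$. Each
cluster $X$ that is assigned to an element of $B_\mu\setminus S_\mu$ gives
a child $\nu$ with
\[
  X_\nu:=X,\qquad B_\nu:=\{b\in B_\mu\setminus S_\mu:\cX(b)=X\}.
\]
We pick any $c_\nu\in X_\nu$ and compute a breadth-first search tree of
$G[X_\nu]$ rooted at $c_\nu$. Its depth is at most $4r$. Let
$\nu_1,\ldots,\nu_j=\nu$ be the nodes of depths $1,\ldots,j$ on the branch
to $\nu$. For $i\le j$ we have $c_{\nu_j}\in X_{\nu_i}$, and we let
$P_{ij}$ be the path from $c_{\nu_i}$ to $c_{\nu_j}$ in the search tree of
$\nu_i$. We put
\[
  S_\nu:=S_\mu\cup V(P_{1j})\cup\cdots\cup V(P_{jj}).
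\]

Property \eqref{it:partition} holds by construction. We prove
\eqref{it:ball} by induction on the depth. Let
$b\in B_\mu\setminus S_\mu$, and consider its ball of radius $r$ with
respect to $\dist_{S_\mu}$. This ball avoids $S_\mu$. It is also contained
in $X_\mu$: this is trivial at the root, and elsewhere it follows from the
induction hypothesis, because $S_\mu$ contains the removed set of the
parent. So it is the ball of radius $r$ around $b$ in
$G[X_\mu\setminus S_\mu]$, and hence lies in $\cX(b)$.

For \eqref{it:height}, suppose that there is a branch
$\nu_1,\ldots,\nu_h$. For a non-empty interval $I\subseteq[h]$, let $H_I$
be the union of the paths $P_{ij}$ with $i\le j$ in $I$. In this non-empty
graph, every vertex is within distance $8r$ of $c_{\nu_{\min I}}$. If $I$
ends at $i$ and $J$ starts at $i{+}1$, then $H_I$ and $H_J$ are disjoint,
because $V(H_I)\subseteq S_{\nu_i}$ and
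$V(H_J)\subseteq X_{\nu_{i+1}}\subseteq A\setminus S_{\nu_i}$. Now play
the splitter game with radius $8r$ on $G$. Connector maintains an interval
$I$, initially $[h]$, such that the current graph contains $H_I$, and he
picks $c_{\nu_{\min I}}$. The ball contains $H_I$, and Splitter's vertex
misses $H_{I'}$ for one of the two halves $I'$ of $I$. Connector continues
with this half. As $h=2^{\lambda(8r)}$, the graph is still non-empty after
$\lambda(8r)$ rounds, a contradiction. Consequently, each $S_\mu$ is a
union of at most $h^2$ sets of size at most $4r{+}1$.

Each element of $X_\mu$ lies in $X_\nu$ for $O(N^{\delta/h})$ children
$\nu$ of $\mu$. So each element lies in the sets $X_\mu$ of
$O(N^{\delta(h-1)/h})$ nodes in total, which gives \eqref{it:sparse}. The
work at a node $\mu$ is $\sum_{a\in X_\mu}\tO(\deg_G(a)+N^{\delta/h})$.
Since $G$ has at most $N$ edges, this adds up to $\tO(N^{1+\delta})$.
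\end{proof}

\subsection{The Summation Lemma}

\begin{lemma}[Summation Lemma]\label{lem:sum}
Let $k\ge0$, $r,M\ge1$, and $\epsilon>0$. Suppose that
$F\colon A^{k+1}\to\NN$ is $(r,M)$-controlled by a function $\gamma$ on
$A^{\ell(r)+1}$ with $\tO(1)$ colours, and that we have subroutines that
evaluate $F$ and $\gamma$ in time $\tO(N^{\epsilon/2})$. Then, after
preprocessing in time $\tO(N^{1+\epsilon})$, we can compute
\[
  \sum_{b\in A}F(\bar a,b)
\]
for any given $\bar a\in A^k$ in time $\tO(N^\epsilon)$.
\end{lemma}

\begin{proof}
\emph{Preprocessing.}
We build the tree of Lemma~\ref{lem:tree} for $\delta:=\epsilon/(2h(r))$.
For each node $\mu$ we list $S_\mu$, with repetitions, as a tuple
$\bar s_\mu$ of length $\ell(r)$. The colour at $\mu$ of an element
$b\in B_\mu\setminus S_\mu$ is $\gamma(\bar s_\mu,b)$. At $\mu$ we store,
for each colour $\kappa$ that occurs there,
\begin{itemize}
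\item the number of elements of colour $\kappa$ in $B_\mu\setminus S_\mu$,
  and
\item a table $L_\kappa$ of the children $\nu$ for which $B_\nu$ has
  elements of colour $\kappa$, together with the number of these elements
  and one of them.
\end{itemize}
We also store, for each $a\in X_\mu$, the list of children $\nu$ with
$a\in X_\nu$. By Lemma~\ref{lem:tree}\eqref{it:sparse} we have
$\sum_\mu|X_\mu|=\tO(N^{1+\delta})$, so all of this takes time
$\tO(N^{1+\epsilon})$.

\medskip\noindent\emph{Evaluation.}
Given $\bar a$, the following procedure $\Sum(\mu)$ returns
$\sum_{b\in B_\mu}F(\bar a,b)$. We call it at the root. All colours in it
are colours at $\mu$.
\begin{enumerate}
\item Mark every child $\nu$ for which $X_\nu$ contains an entry of
  $\bar a$.
\item For each colour $\kappa$, do the following $M$ times. If $L_\kappa$
  contains an unmarked child, \emph{select} the element $b$ of colour
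  $\kappa$ stored with the first such child, and mark every child $\nu$
  with $b\in X_\nu$.
\item For each colour $\kappa$, compute the number $w_\kappa$ of elements
  of colour $\kappa$ in the sets $B_\nu$ of unmarked children, by
  subtracting the numbers for the marked children from the total. If
  $w_\kappa>0$, let $b_\kappa$ be the first selected element of colour
  $\kappa$.
\item Return
  \[
    \sum_{b\in B_\mu\cap S_\mu}F(\bar a,b)
    \ +\sum_{\nu\text{ marked}}\Sum(\nu)
    \ +\sum_{\kappa\,:\,w_\kappa>0}w_\kappa\cdot F(\bar a,b_\kappa).
  \]
\end{enumerate}

\noindent\emph{Correctness.}
By Lemma~\ref{lem:tree}\eqref{it:partition} and induction from the leaves,
it suffices to show $F(\bar a,b)=F(\bar a,b_\kappa)$ whenever $b$ has
colour $\kappa$ and lies in $B_\nu$ for a child $\nu$ that stays unmarked.
This child was available throughout step~2, so $M$ elements
$b_1=b_\kappa,b_2,\ldots,b_M$ of colour $\kappa$ were selected. Each member
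of the sequence $b_1,\ldots,b_M,b$ lies in $B_{\nu'}$ for a child $\nu'$
that was still unmarked after $\bar a$ and all earlier members had been
processed. So $X_{\nu'}$ contains neither an entry of $\bar a$ nor an
earlier member. By Lemma~\ref{lem:tree}\eqref{it:ball}, any two of
$\bar a,b_1,\ldots,b_M,b$ have distance $\dist_{\bar s_\mu}$ greater than
$r$. Since $\gamma$ controls $F$, we get $F(\bar a,b)=F(\bar a,b_\kappa)$.

\medskip\noindent\emph{Running time.}
One call selects $\tO(1)$ elements, and so it marks $\tO(N^\delta)$
children by Lemma~\ref{lem:tree}\eqref{it:sparse}. Each search in step~2
passes over marked children only. Apart from its recursive calls, a call
therefore takes $\tO(N^\delta)$ steps and $\tO(1)$ evaluations of $F$. By
Lemma~\ref{lem:tree}\eqref{it:height} there are
$\tO(N^{\delta(h(r)-1)})$ calls. The total time is
$\tO(N^{\delta h(r)+\epsilon/2})=\tO(N^\epsilon)$.
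\end{proof}

\subsection{The main algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We first treat formulas and then terms of positive dimension. The
induction hypothesis is always used with $\epsilon/2$, to provide the
subroutines for the Summation Lemma.

\medskip\noindent\emph{Formulas.}
We use induction on the quantifier rank, for all numbers of free variables
at once. Atomic formulas are evaluated by table lookup, and Boolean
combinations of fast formulas are fast. It remains to consider
$\exists y\,\phi(\bar x,y)$, where $\phi$ has quantifier rank $q$. Let
$r:=2^{q+1}$. By the induction hypothesis, $\phi$ is fast, and so are the
finitely many $q$-types of arity $\ell(r){+}1$. By
Corollary~\ref{cor:formulas}, the Summation Lemma applies to the truth
value of $\phi$, with these types as colours. It returns the number of
elements $b$ with $\A\models\phi[\bar a,b]$, and we test whether this
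number is positive.

\medskip\noindent\emph{Terms.}
We use induction on the dimension, for all quantifier ranks and all
numbers of free variables at once. Dimension $0$ has just been settled.
Consider a basic term $t'(\bar x)=\#(y,\bar z).\phi(\bar x,y,\bar z)$ of
dimension $m{+}1$, and let $t(\bar x,y):=\#\bar z.\phi$. Then
\[
  (t')^\A[\bar a]\ =\ \sum_{b\in A}t^\A[\bar a,b]\ \le\ |A|^{m+1}.
\]
Take $r$ and $g_1,\ldots,g_D$ from Lemma~\ref{lem:terms}, applied to $t$
with $\ell:=\ell(r)$. The terms $t,g_1,\ldots,g_D$ have dimension at most
$m$, so they are fast.

Let $K:=\lfloor(m{+}1)\log_2|A|\rfloor+1$. The product of the first $K$
primes is at least $2^K>|A|^{m+1}$. By Chebyshev's bound, each of them is
$O(K^2)=\tO(1)$. For each such prime $p$, the colouring $\gamma_p$ has at
most $(2p)^D=\tO(1)$ colours and $(r,m{+}2)$-controls $t^\A\bmod p$. We
apply the Summation Lemma once for each of the $K=\tO(1)$ primes. Given
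$\bar a$, this yields $(t')^\A[\bar a]$ modulo each of them, and Chinese
remaindering recovers the exact value in time $\tO(1)$. Hence $t'$ is
fast.

\medskip
In both inductions, the algorithm for a term is assembled effectively from
the algorithms for a computable finite list of terms treated earlier. The
function $\lambda$ and the constants of Theorem~\ref{thm:covers} are
computable, and therefore so are all hidden constants. This proves
Lemma~\ref{lem:main}, and with it Theorem~\ref{thm:main}.
\end{proof}

The first of the two inductions does not use Lemma~\ref{lem:terms}. By
itself, it proves the model-checking theorem of \cite{GKS17} for
effectively nowhere dense classes.

\section{Open questions}\label{sec:open}

Two questions about the method seem natural.

(1)~Lemma~\ref{lem:main} spends time $\tO(N^\epsilon)$ per tuple. This is
all that Theorem~\ref{thm:main} requires, but the normal-form approach of
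\cite{BS26} achieves constant time per tuple. Can weighted representatives
achieve this as well?

(2)~Swapping arguments also work when edges are flipped instead of
vertices being removed \cite{DMS23}. Do Lemma~\ref{lem:terms} and the
Summation Lemma lead to an equally short counting algorithm for
monadically stable classes?

\end{document}
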